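\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\weak}{\rightharpoonup}

\begin{document}

\title{\bf Multi-bump Solutions of a Strongly Indefinite Schr\"odinger Equation by Rotating Uncoupled Copies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{11.5cm}
{\small {\bf Abstract:} We give a short proof of S.~Chen's theorem on the periodic equation
$$-\Delta u+V(x)u=f(x,u),\quad u\in H^1(\R^N),$$
where $0$ lies in a spectral gap and $f$ is superlinear, but need be neither odd nor monotone. The theorem gives infinitely many geometrically different solutions and, under a finiteness condition at low energy, infinitely many $m$-bump solutions for each $m\ge2$. We put the $m$ bumps into $m$ uncoupled copies of the equation and collect them in one copy by a slowly varying rotation of $\R^m$. One compactness lemma and two deformations then replace the finite-dimensional reduction and the generalized Morse theory of the original proof.

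\medskip
{\bf Key words:} periodic Schr\"odinger equation, spectral gap, multi-bump solutions, variational gluing.

\medskip
2020 Mathematics Subject Classification: 35J20, 35J61, 58E05}
\end{minipage}
\end{center}

\section{Introduction and main results}

This paper is about the equation
\begin{equation}\label{eq}
-\Delta u+V(x)u=f(x,u),\qquad u\in X:=H^1(\R^N),\quad N\ge1,
\end{equation}
under the hypotheses of Chen \cite{Chen}:
\begin{description}
\item[$(\bf V_1)$] $V$ is bounded, measurable and $\Z^N$-periodic.
\item[$(\bf V_2)$] $0$ belongs to a gap of the spectrum of $L=-\Delta+V$ in $L^2(\R^N)$.
\item[$(\bf f_1)$] $f(x,t)$ is $\Z^N$-periodic in $x$ and differentiable in $t$, and both $f$ and $f'_t$ are Carath\'eodory functions.
\item[$(\bf f_2)$] $|f'_t(x,t)|\le C_0(|t|^{q-2}+|t|^{p-2})$ with $2<q<p<2^*$. Here $2^*=2N/(N-2)$ if $N\ge3$, and $2^*=\infty$ otherwise.
\item[$(\bf f_3)$] For some $\gamma>2$, the primitive $F(x,t)=\int_0^tf(x,s)\,ds$ satisfies $0<\gamma F(x,t)\le tf(x,t)$ whenever $t\ne0$.
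\end{description}

The weak solutions of (\ref{eq}) form the critical set $K$ of
$$J(u)=\frac12\int_{\R^N}(|\nabla u|^2+Vu^2)-\int_{\R^N}F(x,u).$$
We write $K^a=K\cap\{J\le a\}$. The group $\Z^N$ acts on $K$ by translation, and solutions in different orbits are called \emph{geometrically different}. An \emph{$m$-bump solution} is a solution close to a sum of $m$ widely separated nontrivial solutions. We prove the main theorem of \cite{Chen}, in the precise form obtained in Section 5 of that paper. Condition $(*)$, stated in Section 2, is the same as there: it asks that there be only finitely many orbits of solutions up to a level slightly above a min-max value $c_0$.

\begin{Theorem}\label{main}
Under $(\bf V_1)$, $(\bf V_2)$ and $(\bf f_1)$--$(\bf f_3)$, the set $K/\Z^N$ is infinite. If $(*)$ holds, there is $u\in K^{c_0}\setminus\{0\}$ which has the following property for every $m\ge2$.
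\begin{description}
\item[$(\bf G_m)$] Given $\epsilon>0$, for all $b_1,\dots,b_m\in\Z^N$ with $\min_{i\ne j}|b_i-b_j|$ sufficiently large there is $v\in K$ with $\|v-\sum_{i=1}^mu(\cdot-b_i)\|_{H^1}\le\epsilon$.
\end{description}
For each $m\ge2$, infinitely many of these $m$-bump solutions are geometrically different.
\end{Theorem}

Variational gluing began with S\'er\'e \cite{S1,S2} and Coti Zelati and Rabinowitz \cite{CR1,CR2}; the paper \cite{CR2} treats (\ref{eq}) for positive definite $L$. When $0$ lies in a gap, $L$ has an infinite-dimensional negative space. In this case Alama and Li \cite{AL} glued solutions by duality, for convex $F$. Without convexity, Troestler and Willem \cite{TW} found one nontrivial solution, and Kryszewski and Szulkin \cite{KS1} found infinitely many for odd $f$. Ackermann \cite{A} showed that isolated solutions of nonzero reduced local degree can be glued, and verified the degree condition under further hypotheses on $f$.

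Chen \cite{Chen} proved Theorem \ref{main} by decomposing solutions of large period into bumps, making a Lyapunov--Schmidt reduction near them, and comparing the reduced functions in $C^1$. The Gromoll--Meyer splitting lemma and the Morse theory of Chang and Ghoussoub \cite{CG} then single out a bump with a nontrivial critical group, and a second reduction glues its translates. Later Kryszewski and Szulkin \cite{KS2} glued ground states by means of an infinite-dimensional homology theory. We do not know of an earlier simplification of Chen's proof under his hypotheses.

Our starting point is that bumps do not interact if they sit in different components of the uncoupled functional $\Phi(U)=J(U_1)+\dots+J(U_m)$. The topology of $\Phi$ near $A=(u(\cdot-b_1),\dots,u(\cdot-b_m))$ is that of a product. Choose a slowly varying $R(x)\in SO(m)$ which, near each $b_i$, is a permutation moving the $i$th component to the last place. Then
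$$RA\approx\Big(0,\dots,0,\ \sum_{i=1}^mu(\cdot-b_i)\Big).$$
The rotation almost commutes with $L$, and it alters the nonlinear term only where $A$ is small. Consequently $\Phi$ and $\Phi\circ R$ have a common direction of descent on a shell around $A$, and this forces $\Phi\circ R$ to have a critical point $U$ near $A$. The last component of $RU$ is an $m$-bump solution. We carry out this argument for functions of large period, with almost critical points, and take a weak limit at the end.

Several ideas are borrowed. The rotation along a path in $SO(m)$ ending at an even permutation comes from Bauer's connected sum theorem in Seiberg--Witten theory \cite[Section 2]{B}. The periodic approximation is that of Pankov and Pfl\"uger \cite{PP,P}, and its homological linking class is also used in \cite{Chen}. Localizing a min-max class and taking products is the scheme of \cite{CR1,CR2} and, in homological form, of \cite{S2}. Lemma \ref{shell} adapts an argument for the discreteness of Palais--Smale sequences found in \cite{SW}. Descent along the shortest vector in a convex set of gradients is familiar from nonsmooth critical point theory \cite{Chang}.

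Our contribution is to use the rotation to glue bumps. The resulting proof needs no second derivatives, no reduction, no theory of critical groups and no decomposition of Palais--Smale sequences into bumps. Apart from textbook analysis and singular homology, it quotes only the fact that periodic eigenvalues of $L$ lie in its spectrum.

Section 2 sets up the periodic problems. Section 3 introduces the rotation and proves the compactness lemma. Section 4 contains the two deformations, and Section 5 the proof of the theorem. Two standard lemmas from Section 2 are proved in the Appendix.

\medskip
\noindent{\bf Notation.} $B(a,\rho)$ is a closed ball, $\one_D$ is the indicator function of $D$, and $|\cdot|_\tau$ is the $L^\tau$ norm. Products of Hilbert spaces carry the Hilbert product norm. $H_*$ is singular homology over $\Z_2$. A pair of spaces $(G,G')\subset(E,E')$ is \emph{essential in} $(E,E')$ if the inclusion induces a nonzero map on $H_*$. In that case $G$ cannot be deformed in $E$ into $E'$ while $G'$ stays in $E'$.

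\section{The periodic problems}

Let $Q_k=(-k/2,k/2)^N$. Let $E_k$ be the space of $k\Z^N$-periodic functions in $H^1_{loc}(\R^N)$, with the usual $H^1(Q_k)$ norm $\|\cdot\|$ and dual norm $\|\cdot\|_*$. Define $J_k$ on $E_k$ like $J$, integrating over $Q_k$; it is $\Z^N$-invariant. Norms are taken over $Q_k$, and we abbreviate
$$[u]=|u|_q+|u|_p.$$
Constants $C$ never depend on $k$.

The eigenvalues $\lambda$ of $L$ on $k$-periodic functions lie in the spectrum of $L$ in $L^2(\R^N)$ (see \cite[Section XIII.16]{RS} or \cite[Section 2]{P}). By $(\bf V_2)$, $|\lambda|$ is therefore comparable to $\lambda+|V|_\infty+1$, so the norm $\|u\|_k=\big||L|^{1/2}u\big|_2$ is equivalent to $\|u\|$, uniformly in $k$. Write $E_k=Y_k\oplus Z_k$ for the splitting into the negative and positive spectral subspaces. Then $\dim Y_k<\infty$ and $\langle L(y+z),y+z\rangle=\|z\|_k^2-\|y\|_k^2$. In particular
\begin{equation}\label{inv}
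\|u\|\le C\|Lu\|_*.
\end{equation}
Summing the Sobolev inequality over unit cubes gives
\begin{equation}\label{lions}
|u|_\tau^\tau\le C\|u\|^2\sup_{b\in\Z^N}\|u\|_{L^\tau(Q_1+b)}^{\tau-2}\quad(\tau=q,p),\qquad\text{and hence}\quad [u]\le C\|u\|.
\end{equation}

Let $L$ and $f$ act on vectors componentwise. By $(\bf f_1)$--$(\bf f_3)$, the function $g=f$ satisfies
\begin{equation}\label{lip}
g(x,0)=0,\qquad |g(x,\xi)-g(x,\zeta)|\le C_0\sum_{\tau=q,p}(|\xi|+|\zeta|)^{\tau-2}|\xi-\zeta|
\end{equation}
for $\xi,\zeta\in\R^m$. For any Carath\'eodory function $g$ with (\ref{lip}), H\"older's inequality yields
\begin{equation}\label{nem}
\|g(x,U)-g(x,W)\|_*\le C\sum_{\tau=q,p}([U]+[W])^{\tau-2}\,[U-W].
\end{equation}
Thus $J_k'(u)=Lu-f(x,u)$ is Lipschitz on bounded sets, uniformly in $k$. The estimates (\ref{inv})--(\ref{nem}) also hold on $\R^N$, and they hold for $\R^m$-valued functions with constants independent of $m$.

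For $u_n\in E_{k_n}$ with $k_n\to\infty$, we write $u_n\weak u$ for weak convergence in $H^1$ of every ball. This implies $u_n\to u$ in $L^p_{loc}$. If $\|u_n\|$ is bounded, a subsequence has such a limit, and $u\in X$ with $\|u\|\le\liminf\|u_n\|$. The next two lemmas are standard (compare \cite{PP,P}) and are proved in the Appendix.

\begin{lemma}\label{ps}
Let $k_n\to\infty$.
\begin{description}
\item[(1)] If $U_n\in E_{k_n}^m$ is bounded and $[U_n]\not\to0$, then a subsequence, after suitable $\Z^N$-translations, has a nonzero weak limit.
\item[(2)] If $u_n\in E_{k_n}$, $\limsup J_{k_n}(u_n)\le a<\infty$ and $\|J_{k_n}'(u_n)\|_*\to0$, then $\|u_n\|$ is bounded and all weak limits of subsequences lie in $K^a$.
\end{description}
\end{lemma}

\begin{lemma}\label{link}
There are $\delta>0$ and $\rho_0>r_0>0$, independent of $k$, and $z_k\in Z_k$ with $\|z_k\|_k=1$, such that $J_k\ge\delta$ on $\{z\in Z_k:\|z\|_k=r_0\}$ and $J_k\le0$ on the relative boundary $\partial M_k$ of the half-ball
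$$M_k=\{y+tz_k:\ y\in Y_k,\ t\ge0,\ \|y+tz_k\|_k\le\rho_0\}.$$
\end{lemma}

Fix any such data and put
$$c_k=\inf\Big\{\max_{M_k}J_k\circ\psi:\ \psi\in C(E_k,E_k),\ \psi|_{\partial M_k}=\mathrm{id}\Big\},\qquad c_0=\sup_{k\ge1}c_k\le\frac{\rho_0^2}2.$$
Chen's condition is the following.

\medskip
\noindent{\bf $(*)$ For some $\alpha_0>0$, the set $K^{c_0+\alpha_0}$ consists of finitely many $\Z^N$-orbits.}
\medskip

\begin{lemma}\label{level}
There is $d_k\in[\delta,c_k]$ such that, with $I_k=J_k-d_k$, the pair $(\{I_k<t\},\{I_k<-s\})$ is essential in $(E_k,\{I_k<0\})$ for all $t>0$ and $0<s<\delta$.
\end{lemma}

\noindent{\bf Proof.} For $a>0$ let $\omega_a\in H_*(E_k,\{J_k<a\})$ be the image of the fundamental class of $(M_k,\partial M_k)$. The map $y+z\mapsto(y,\|z\|_k)$ from $E_k$ to $Y_k\times\R$ omits the value $(0,r_0)$ on $\{J_k<\delta\}$. It sends $M_k$ homeomorphically onto a half-ball with $(0,r_0)$ in its interior. Hence $\omega_\delta\ne0$. If $a>c_k$, a linear homotopy fixing $\partial M_k$ moves $M_k$ into $\{J_k<a\}$, so $\omega_a=0$.

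Put $d_k=\sup\{a:\omega_a\ne0\}$. Singular chains have compact support, so $\omega_{d_k}\ne0$. Since $\omega_{d_k+t}=0$, the exact sequence of a triple shows that $\omega_{d_k-s}$, and with it $\omega_{d_k}$, is the image of a class in $H_*(\{I_k<t\},\{I_k<-s\})$.\hfill$\Box$

\section{A rotation method}

Let $m$ be odd. The cyclic shift of $\R^m$, given by $(S\xi)_j=\xi_{j+1}$ with indices modulo $m$, then belongs to $SO(m)$. Fix a real skew-symmetric matrix $\Omega$ with $S=e^\Omega$. For a $k$-periodic Lipschitz function $\theta$ with $|\nabla\theta|_\infty\le1$, and for $U\in E_k^m$, define
\begin{equation}\label{def}
R(x)=e^{\theta(x)\Omega},\qquad \Phi(U)=\sum_{i=1}^mI_k(U_i),\qquad \Psi(U)=\Phi(RU).
\end{equation}
From now on $C$ may depend on $m$. We have $\partial_j(RU)=R(\partial_jU+\partial_j\theta\,\Omega U)$. Hence $R$ and $R^{-1}$ have norm at most $C$ on $E_k^m$, and
$$|\langle L(RU),RW\rangle-\langle LU,W\rangle|\le C|\nabla\theta|_\infty\|U\|\,\|W\|.$$
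For $0\le\lambda\le1$ it follows that
\begin{equation}\label{grad}
\big\|(1-\lambda)\Phi'(U)+\lambda\Psi'(U)-\big(LU-g(x,U)\big)\big\|_*\le C|\nabla\theta|_\infty\|U\|,
\end{equation}
where
\begin{equation}\label{g}
g(x,\xi)=(1-\lambda)f(x,\xi)+\lambda R(x)^{-1}f(x,R(x)\xi).
\end{equation}
This $g$ satisfies (\ref{lip}), because $R(x)$ is orthogonal. Moreover $g=f$ wherever $\theta(x)\in\Z$, because $R(x)$ is a permutation there.

The next lemma is the only place where $(*)$ enters the gluing construction.

\begin{lemma}\label{shell}
Assume $(*)$ and put $c=c_0+\alpha_0/2$. There is $r>0$ such that, for every odd $m$ and every $\epsilon>0$, some $\mu=\mu_m(\epsilon)\in(0,1)$ has the following property. If $A\in E_k^m$ and $\theta$ satisfy
\begin{equation}\label{hyp}
\max_iJ_k(A_i)\le c,\qquad \max\Big\{\frac1k,\ \|\Phi'(A)\|_*,\ |\nabla\theta|_\infty,\ [A\one_{\{\theta\notin\Z\}}]\Big\}\le\mu,
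\end{equation}
then
$$\|(1-\lambda)\Phi'(U)+\lambda\Psi'(U)\|_*>\mu\quad\text{whenever}\quad \epsilon\le\|U-A\|\le3r,\ \ 0\le\lambda\le1.$$
\end{lemma}

\noindent{\bf Proof.} We first choose $r$ so that
\begin{description}
\item[(a)] if $u\in K^c$, $v\in K$ and $\|u-v\|\le3r$, then $u=v$;
\item[(b)] if $g$ satisfies (\ref{lip}), $U\in X^m$, $LU=g(x,U)$ and $\|U\|\le3r$, then $U=0$.
\end{description}
A $\Z^N$-orbit in $X$ has no accumulation point, since $u(\cdot-b)$ has constant norm and tends weakly to $0$ as $|b|\to\infty$. So by $(*)$ and the continuity of $J$, each point of $K^c$ is isolated in $K$. As $K^c$ has finitely many orbits, (a) holds for small $r$. So does (b), since (\ref{inv}) and (\ref{nem}) give $\|U\|\le C(\|U\|^{q-1}+\|U\|^{p-1})$ with $C$ independent of $m$.

Suppose the assertion fails for some $m$ and $\epsilon$. For $\mu=1/n$ take a counterexample $k_n,A^n,\theta_n,U^n,\lambda_n$, and let $g_n$ be the corresponding function (\ref{g}). By Lemma \ref{ps}(2), $A^n$ is bounded, and hence so is $U^n$. With $D_n=\{\theta_n\notin\Z\}$, (\ref{nem}) gives
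$$g_n(x,A^n)-f(x,A^n)=g_n(x,A^n\one_{D_n})-f(x,A^n\one_{D_n})\to0$$
in the dual norm. Thus $LA^n-g_n(x,A^n)\to0$, while $LU^n-g_n(x,U^n)\to0$ by (\ref{grad}). Subtracting and using (\ref{inv}) and (\ref{nem}), we get
$$\epsilon\le\|U^n-A^n\|\le C[U^n-A^n]+o(1).$$
Apply Lemma \ref{ps}(1) to $U^n-A^n$, translating $U^n$, $A^n$ and $\theta_n$ together. Along a subsequence,
$$U^n\weak U,\qquad A^n\weak A,\qquad 0<\|U-A\|\le3r,\qquad A_i\in K^c.$$

Adding an integer to $\theta_n$ changes neither $g_n$ nor $D_n$. We may therefore assume that $\theta_n$ converges locally uniformly to a constant $\theta_0$, and that $\lambda_n\to\lambda_0$. Testing against $C_c^\infty$ functions gives $LU=g(x,U)$, where $g$ is formed from $\theta_0$ and $\lambda_0$ as in (\ref{g}).

If $\theta_0\in\Z$, then $g=f$. So every $U_i$ lies in $K$, and $U=A$ by (a). If $\theta_0\notin\Z$, every ball is eventually contained in $D_n$. So $A=0$, and then $U=0$ by (b). Both cases contradict $U\ne A$.\hfill$\Box$

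\section{Two deformation lemmas}

The first deformation localizes the essential pair of Lemma \ref{level} near an almost critical point. It is important that the depth $s$ does not depend on $k$.

\begin{lemma}\label{local}
Assume $(*)$ and let $0<\rho\le r/2$. There are $s>0$ and, for all large $k$, points $u_k\in E_k$ and open sets $G_k\subset B(u_k,4\rho)\cap\{I_k<1/k\}$ such that
\begin{description}
\item[(1)] $(G_k,G_k\cap\{I_k<-s\})$ is essential in $(E_k,\{I_k<0\})$;
\item[(2)] $0\le I_k(u_k)<1/k$, and $\|I_k'(u_k)\|_*\to0$ as $k\to\infty$.
\end{description}
\end{lemma}

\noindent{\bf Proof.} Let $\mu=\mu_1(\rho)$ and $s=\frac12\min\{\delta,\rho\mu^2\}$, and let $1/k\le\min\{\mu,s,\alpha_0/2\}$. Put $\Sigma=\{I_k<-s\}$ and
$$P=\{I_k<1/k,\ \|I_k'\|_*\le\mu\},\qquad O=\{I_k<1/k,\ \mathrm{dist}(\cdot,P)<\rho\}.$$
By Lemma \ref{shell} with $m=1$ and $\theta=0$, no distance between points of $P$ lies in $[\rho,5\rho]$. So no two points of the open set $O$ are at distance $3\rho$, and each component of $O$ has diameter at most $3\rho$.

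Let $\eta_t$ be the flow of $-\nabla I_k/\max\{1,\|\nabla I_k\|\}$. Its speed is at most $1$, and it lowers $I_k$ at the rate $\min\{\|\nabla I_k\|,\|\nabla I_k\|^2\}$. Let $I_k(w)<1/k$. If $\eta_t(w)\in P$ for some $t\in(0,\rho]$, then $\eta_\rho(w)\in O$. Otherwise $I_k$ drops by at least $\rho\mu^2\ge2s$, and $\eta_\rho(w)\in\Sigma$. Thus the flow deforms $(\{I_k<1/k\},\Sigma)$ into $(O\cup\Sigma,\Sigma)$, and the latter pair is essential in $(E_k,\{I_k<0\})$ by Lemma \ref{level}. By excision,
$$H_*(O\cup\Sigma,\Sigma)\cong H_*(O,O\cap\Sigma)=\bigoplus_GH_*(G,G\cap\Sigma),$$
where $G$ runs over the components of $O$. Hence some component $G_k$ satisfies (1).

By (1), there is $w\in G_k$ with $I_k(\eta_\rho(w))\ge0$. Then $0\le I_k(\eta_t(w))<1/k$ for $0\le t\le\rho$, so at some point $u_k$ of this arc the rate of decrease is at most $1/(k\rho)$. This gives (2). Finally $\|u_k-w\|\le\rho$, so $G_k\subset B(u_k,4\rho)$.\hfill$\Box$

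\medskip
The second deformation uses the topology of one functional to find almost critical points of another.

\begin{lemma}\label{two}
Let $\Phi,\Psi$ be $C^1$ functionals on a Hilbert space $E$. Let $A\in E$, $0<\epsilon<r$ and $h>0$, and let $\Psi$ be bounded on $B(A,3r)$. Suppose that
\begin{description}
\item[(i)] $|\Phi|<h$ on $B(A,\epsilon)$;
\item[(ii)] the distance from $0$ to the segment joining $\nabla\Phi(U)$ and $\nabla\Psi(U)$ is bounded away from zero for $\epsilon\le\|U-A\|\le3r$, and exceeds $2h/r$ for $r\le\|U-A\|\le3r$;
\item[(iii)] some pair $(G,G')$ with $G\subset B(A,r)\cap\{\Phi<h\}$ is essential in $(E,\{\Phi<-h\})$.
\end{description}
Then $\inf_{B(A,3r)}\|\nabla\Psi\|=0$.
\end{lemma}

\noindent{\bf Proof.} Suppose not, and take $\nu>0$ smaller than both this infimum and the first lower bound in (ii). For $U\in B(A,3r)$ let $w=\nabla\Psi(U)$ if $\|U-A\|<\epsilon$. Otherwise let $w$ be the shortest vector of the segment in (ii), so that $(w,w')\ge\|w\|^2$ for every $w'$ in the segment. In both cases $e=w/\|w\|$ satisfies
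\begin{equation}\label{field}
\begin{aligned}
&\|e\|\le1,\qquad \Psi'(U)e>\nu,\\
&\Phi'(U)e>0\ \text{ if }\|U-A\|\ge\epsilon,\qquad \Phi'(U)e>2h/r\ \text{ if }\|U-A\|\ge r.
\end{aligned}
\end{equation}
These conditions are open in $U$ and convex in $e$. A partition of unity therefore gives a locally Lipschitz field $e(U)$ on $B(A,3r)$ satisfying (\ref{field}). Let $\eta_t$ be the flow on $E$ of $-\chi e$, where $0\le\chi\le1$ is Lipschitz, equals $1$ on $B(A,2r)$ and vanishes outside $B(A,5r/2)$.

Along this flow $\Phi$ can increase only in $B(A,\epsilon)$. By (i), the sets $\{\Phi<h\}$ and $\{\Phi<-h\}$ are therefore forward invariant. In $B(A,2r)$ the bounded function $\Psi$ decreases at rate at least $\nu$. So there is a time $T$ before which every trajectory starting in $G$ has left $B(A,2r)$. Such a trajectory crosses the shell $r\le\|U-A\|\le2r$. The crossing takes time at least $r$, and so lowers $\Phi$ by more than $2h$. Hence $\eta_T(G)\subset\{\Phi<-h\}$, while $G'$ stays in $\{\Phi<-h\}$ throughout. This contradicts (iii).\hfill$\Box$

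\section{Proof of Theorem \ref{main}}

If $(*)$ fails, then $K/\Z^N$ is infinite and nothing else is claimed. So assume $(*)$. In Steps 1--4 we fix an odd $m\ge3$ and find $u\in K^{c_0}\setminus\{0\}$ with property $(\bf G_m)$.

\medskip
\noindent{\bf Step 1. The bump.} Apply Lemma \ref{local} with $\rho=r/(4\sqrt m)$. By Lemma \ref{ps}(2), $u_k$ is bounded. If $[u_k]\to0$, then (\ref{inv}) and (\ref{nem}) would give $\|u_k\|\to0$, whereas $J_k(u_k)\ge d_k\ge\delta$. So Lemma \ref{ps} allows us to translate $u_k$, together with $G_k$, and to pass to a subsequence for which
$$u_k\weak u\in K^{c_0}\setminus\{0\}.$$
From now on $k$ runs through this subsequence. The functions $u_k$ may have other bumps which escape to infinity; these will play no role.

\medskip
\noindent{\bf Step 2. The rotation.} Put $h=\frac12\min\{s,r\mu_m(r)\}$. Let $\epsilon\in(0,r)$ be so small that
\begin{equation}\label{small}
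|I_k|<h/m\quad\text{on }B(u_k,\epsilon)\text{ for all large }k.
\end{equation}
Every small $\epsilon$ qualifies, since $I_k(u_k)\to0$ and $I_k'$ is bounded on bounded sets, uniformly in $k$. Put $\mu=\min\{\mu_m(\epsilon),\mu_m(r)\}$ and choose $\ell$ with
\begin{equation}\label{ell}
m/\ell\le\mu,\qquad m\,[u\one_{\{|x|>\ell\}}]<\mu,\qquad \|u\|_{H^1(\{|x|>\ell\})}\le\epsilon.
\end{equation}
Now fix any $b_1,\dots,b_m\in\Z^N$ with $|b_i-b_j|\ge4\ell$ for $i\ne j$, and define
$$\theta(x)=\sum_{i=1}^m i\,\min\Big\{1,\Big(2-\frac{|x-b_i|}{\ell}\Big)_+\Big\}.$$
Then $\theta=i$ on $B(b_i,\ell)$ and $|\nabla\theta|_\infty\le\mu$. For large $k$ the support of $\theta$ lies in $Q_k$, and we use its $k$-periodic extension in (\ref{def}). Put
$$A^k=\big(u_k(\cdot-b_i)\big)_{i=1}^m\in E_k^m,\qquad A=\big(u(\cdot-b_i)\big)_{i=1}^m\in X^m,$$
so that $A^k\weak A$. The set $D=\{x\in Q_k:\theta(x)\notin\Z\}$ does not depend on $k$ and misses every $B(b_i,\ell)$. Hence $[A^k\one_D]\to[A\one_D]<\mu$. Together with Lemma \ref{local}(2), this shows that $A^k$ and $\theta$ satisfy (\ref{hyp}) for large $k$.

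We shall apply Lemma \ref{two} in $E_k^m$ with centre $A^k$. Its hypothesis (i) follows from (\ref{small}). Hypothesis (ii) follows from Lemma \ref{shell}, used once with $\epsilon$ and once with $r$, since $\mu_m(r)\ge2h/r$.

\medskip
\noindent{\bf Step 3. The product.} Let $G$ be the set of $U\in E_k^m$ with $U_i(\cdot+b_i)\in G_k$ for every $i$. Let $G'$ be the set of $U\in G$ with $I_k(U_i)<-s$ for some $i$. For $k>m/h$ we have
$$G\subset B(A^k,r)\cap\{\Phi<h\},\qquad G'\subset\{\Phi<h-s\}\subset\{\Phi<-h\}.$$
The pair $(G,G')$ is the product of $m$ translates of the pair in Lemma \ref{local}(1). Over a field, the K\"unneth theorem identifies the homology of a product of open pairs, naturally, with the tensor product of their homologies. A tensor product of nonzero linear maps is nonzero, so $(G,G')$ is essential in
$$(E_k,\{I_k<0\})^m=\big(E_k^m,\{U:\ I_k(U_i)<0\text{ for some }i\}\big).$$
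This inclusion factors through $(E_k^m,\{\Phi<-h\})$, which proves (iii).

\medskip
\noindent{\bf Step 4. The limit.} For large $k$, Lemma \ref{two} gives $U^k\in B(A^k,3r)$ with $\|\Psi'(U^k)\|_*\le1/k\le\mu$. By Lemma \ref{shell} with $\lambda=1$, in fact $\|U^k-A^k\|<\epsilon$. Along a subsequence $U^k\weak U$, and $\|U-A\|\le\epsilon$. Since $\|\Phi'(RU^k)\|_*\le C/k$, Lemma \ref{ps}(2) shows that every component of $RU$ lies in $K$. Here $R=e^{\theta\Omega}$ is formed with the compactly supported $\theta$.

Let $v=(RU)_m$. On $B(b_i,\ell)$ we have $R=S^i$, so the matrix entry $R_{mi}$ equals $1$ there. The identity
$$v-\sum_{i=1}^mu(\cdot-b_i)=\big(R(U-A)\big)_m+\sum_{i=1}^m(R_{mi}-1)\,u(\cdot-b_i)$$
and (\ref{ell}) now give $\|v-\sum_iu(\cdot-b_i)\|\le C\epsilon$, where $C$ depends only on $m$. This proves $(\bf G_m)$.

\medskip
\noindent{\bf Step 5. Conclusion.} Property $(\bf G_m)$ depends only on the orbit of $u$, and $K^{c_0}$ has finitely many orbits. So one $u\in K^{c_0}\setminus\{0\}$ has it for infinitely many odd $m$. Moreover $(\bf G_m)$ implies $(\bf G_{m-1})$: let $|b_m|\to\infty$ and take a weak limit of the solutions $v$, which is again a solution. Hence this $u$ has $(\bf G_m)$ for all $m\ge2$.

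Finally fix $m\ge2$. Take $b^n_i\in\Z^N$ and $v_n\in K$ with
$$\min_{i\ne j}|b_i^n-b_j^n|\to\infty,\qquad \Big\|v_n-\sum_{i=1}^mu(\cdot-b_i^n)\Big\|\to0.$$
Then $\|v_n\|^2\to m\|u\|^2$ and $v_n(\cdot+b_1^n)\weak u$. Suppose infinitely many $v_n$ lie in the orbit of one function $v$. Then $\|v\|^2=m\|u\|^2$. But $u$ is a nonzero weak limit of translates of $v$, so it is itself a translate of $v$, and $\|v\|=\|u\|$. This is impossible. The $m$-bump solutions $v_n$ therefore lie in infinitely many orbits, and in particular $K/\Z^N$ is infinite.\hfill$\Box$

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{ps}.} Part (1), a form of P.-L.~Lions' vanishing lemma, follows from (\ref{lions}) and Rellich's theorem. For (2) we argue as in \cite[Section 2]{P}. Put $\beta_n=\int_{Q_{k_n}}u_nf(x,u_n)$. By $(\bf f_3)$,
\begin{equation}\label{ar}
\Big(\frac12-\frac1\gamma\Big)\beta_n\le\int_{Q_{k_n}}\Big(\frac12u_nf(x,u_n)-F(x,u_n)\Big)=J_{k_n}(u_n)-\frac12J_{k_n}'(u_n)u_n,
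\end{equation}
so $\beta_n\le C(1+\|u_n\|)$. Let $p'=p/(p-1)$. By (\ref{lip}), $|f(x,t)|^2\le Ctf(x,t)$ for $|t|\le1$, and $|f(x,t)|^{p'}\le Ctf(x,t)$ for $|t|\ge1$. Hence (\ref{inv}) and H\"older's inequality give
$$\|u_n\|\le C\big(1+\|f(x,u_n)\|_*\big)\le C\big(1+\beta_n^{1/2}+\beta_n^{1/p'}\big).$$
Both exponents are less than $1$, so $\|u_n\|$ is bounded. If $u_n\weak u$, testing against $C_c^\infty$ functions shows that $u\in K$. The integrand in (\ref{ar}) is nonnegative, so Fatou's lemma gives $J(u)=\int(\frac12uf(x,u)-F(x,u))\le a$.\hfill$\Box$

\bigskip
\noindent{\bf Proof of Lemma \ref{link}.} For $z\in Z_k$ we have $J_k(z)\ge\frac12\|z\|_k^2-C(\|z\|_k^q+\|z\|_k^p)$, which yields $r_0$ and $\delta$.

Choose $\varphi\in C_c^\infty(Q_1)$ with $\langle L\varphi,\varphi\rangle=1$; a multiple of a rapidly oscillating function will do. Extend it $k$-periodically. Then $\varphi\notin Y_k$, and we let $z_k$ be its normalized $Z_k$-component. Since $J_k\le0$ on $Y_k$, it suffices to show that $\{J_k\ge0\}\cap(Y_k+\R\varphi)$ is bounded uniformly in $k$.

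Otherwise there are $w_n\in Y_{k_n}+\R\varphi$ with $J_{k_n}(w_n)\ge0$ and $\|w_n\|\to\infty$. Write $v_n=w_n/\|w_n\|=y_n+t_n\varphi$ with $y_n\in Y_{k_n}$. Then
$$0\le\int_{Q_1}\frac{F(x,w_n)}{\|w_n\|^2}\le\frac12\langle Lv_n,v_n\rangle\le C.$$
Along a subsequence $v_n$ converges weakly in $H^1(Q_1)$ and almost everywhere in $Q_1$. By $(\bf f_3)$, $F(x,t)/t^2\to\infty$ as $|t|\to\infty$, so Fatou's lemma forces the limit to be $0$. Thus $\sigma_n=\langle Lv_n,\varphi\rangle\to0$. Expanding $\langle Ly_n,y_n\rangle$ with $y_n=v_n-t_n\varphi$, we find
$$\|y_n\|_{k_n}^2+(t_n-\sigma_n)^2=\sigma_n^2-\langle Lv_n,v_n\rangle\le\sigma_n^2\to0.$$
Hence $\|v_n\|\to0$, contradicting $\|v_n\|=1$.\hfill$\Box$

\end{document}
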